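\documentclass[reprint,aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,hyperref}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Kerr scattering waveforms at leading order, exact in both spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the leading post-Minkowskian waveform for the scattering of two Kerr black holes in closed form, without expanding in either spin and for arbitrary spin orientations and velocities. The input is the conservative all-spin Compton amplitude of Cangemi \emph{et al.}, which we rewrite as an interpolation formula for the exponential. The strain is an algebraic function of retarded time, evaluated at ten complex separations between the bodies. We prove that the spin-multipole expansion converges to this function when the impact parameter exceeds an explicit length, and that it generically diverges otherwise. This length grows linearly with the Lorentz factor, and we show that no choice of Compton contact terms can remove the growth.
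\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave observations measure black-hole spins through their imprint on the waveform. This has made spin a central concern of analytic work on the two-body problem. Most of that work expands in spin multipoles, and little is known about what the expansion sums to.

For scattering orbits the natural framework is the post-Minkowskian (PM) expansion, in which the KMOC formalism relates the waveform to the five-point amplitude \cite{KMOC,CGKO}. The leading spinless waveform goes back to Kovacs and Thorne \cite{KT}. Spin was included through second order in \cite{JMPS}, and that order has now been reached at one loop \cite{BIKS}. De Angelis, Gonzo and Novichkov \cite{DGN} reduced the tree-level waveform to residues on the graviton poles, and computed it through fourth order in each spin.

Two works went beyond fourth order. Aoude, Haddad, Heissenberg and Helset \cite{AHHH} wrote the waveform to all orders as an infinite series of tensor integrals, which they evaluated through fifth order. They also observed that part of the spin dependence is a Newman--Janis shift \cite{NJ}. Brandhuber, Brown, Chen, Gowdy and Travaglini \cite{BBCGT} showed that the exponentials in an all-spin amplitude can be Fourier transformed one at a time, and so avoided the expansion. They applied this method to one Kerr and one Schwarzschild black hole, with a Compton amplitude that matches black-hole perturbation theory through fourth order. In the Regge limit the spin dependence reduces to a shift of the impact parameter \cite{ADGR}. To our knowledge, there is no explicit resummed waveform for two Kerr black holes in general kinematics, and no proof that the spin expansion of the waveform converges.

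In this letter we supply both. The closed form, Eq.~\eqref{eq:main}, is built on the all-spin Compton amplitude of Cangemi \emph{et al.} \cite{CCJOPS}. We then find the sharp condition under which the multipole series converges to it. Since Kerr contact terms beyond fourth order are still being determined \cite{BGKV,BCPSS,Vanhove}, we also prove a divergence result that holds for every choice of them.

\paragraph{Conventions} The signature is $(+---)$, $\kappa^2=32\pi G$, $\hat\delta=2\pi\delta$ and $\hat{\dd}\omega=\dd\omega/2\pi$. Body $i$ has mass $m_i$, unperturbed worldline $b_i+\tau v_i$ and spin vector $a_i=S_i/m_i$, with $a_i\cdot v_i=0$ and $(b_1-b_2)\cdot v_i=0$. We write $|a|=\sqrt{-a^2}$, $b=|b_1-b_2|$, $\gamma=v_1\cdot v_2$ and $\sigma=\sqrt{\gamma^2-1}$. The observer is at distance $r$ along $n=(1,\hat x)$, and $w_i=n\cdot v_i$. The strain is $h=h_+-ih_\times=\varepsilon^i\varepsilon^jh^{\rm TT}_{ij}$, where $\varepsilon=(e_1-ie_2)/\sqrt2$ and $(e_1,e_2,\hat x)$ is a right-handed triad. Finally, $F^{\mu\nu}=n^\mu\varepsilon^\nu-\varepsilon^\mu n^\nu$.

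\section{KMOC waveform from residues on a conic}

At leading order the strain at retarded time $u$ is \cite{CGKO}
\begin{equation}
h=-\frac{\kappa}{4\pi r}\int_{-\infty}^{\infty}\!\hat{\dd}\omega\,e^{-i\omega u}\!\int\!\dd\Phi\,e^{i(q_1\cdot b_1+q_2\cdot b_2)}\cM_5\,,
\label{eq:kmoc}
\end{equation}
with $k=\omega n$ and $\dd\Phi=\hat\delta^4(q_1+q_2-k)\prod_i\hat{\dd}^4q_i\,\hat\delta(2m_iv_i\cdot q_i)$. The two signs of the frequency have been combined by crossing, as in \cite{BBCGT}. We omit static terms, so that $h(+\infty)=-h(-\infty)$ as in \cite{DGN}.

Consider the pole at $q_2^2=0$ and set $q_2=\omega q$. The total phase in \eqref{eq:kmoc} is $e^{-i\omega q\cdot X}$, where
\begin{equation}
X=b_1-b_2+\frac{u-n\cdot b_1}{w_1}\,v_1\,.
\end{equation}
We normalize the residue as
\begin{equation}
\cM_5\simeq\frac{\kappa^3m_1^2m_2^2}{8w_1^2\,\omega^2}\,\frac{\cA}{q^2}\,,\qquad \cA=\sum_s\omega^s\cA_s(q)\,,
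\label{eq:res}
\end{equation}
where $s$ is the total order in the spins. The function $\cA$ is defined on the conic
\begin{equation}
q^2=0\,,\qquad v_2\cdot q=0\,,\qquad v_1\cdot q=w_1\,.
\label{eq:conic}
\end{equation}

At order $s$ the frequency integral gives $(i\partial_u)^s\delta(q\cdot X)$, which leaves an integral over a line. By \cite{DGN}, that integral is $i\pi$ times the difference between the residues in the upper and lower half-planes, up to terms supported at $b=0$. The line meets the conic at
\begin{equation}
q_\pm=\frac{w_1}{Y^2}\Big[\rho^2V+(V\!\cdot\! X)\big(X-(v_2\!\cdot\! X)v_2\big)\pm i\rho\,Y\Big],
\label{eq:roots}
\end{equation}
with $V=v_1-\gamma v_2$, $Y^\mu=\epsilon^{\mu\nu\alpha\beta}v_{1\nu}v_{2\alpha}X_\beta$ and
\begin{equation}
\rho^2=(v_2\cdot X)^2-X^2\,.
\end{equation}
For a function $p$ on the conic, define
\begin{equation}
\cK[p](X)=\frac{p(q_+)+p(q_-)}{\rho}\,.
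\label{eq:K}
\end{equation}
These two poles contribute $\pi\cK[p]/(2w_1)$ to the integral of $p/(-q^2)$ against $\delta(v_2\cdot q)\,\delta(v_1\cdot q-w_1)\,\delta(q\cdot X)$. The order-$s$ strain is therefore
\begin{equation}
h_s=\frac{G^2m_1m_2}{r\,w_1^3}\,(i\partial_u)^s\,\cK[\cA_s](X)+(1\leftrightarrow2)\,.
\label{eq:hs}
\end{equation}
This is the prescription of \cite{DGN} in covariant form. Our aim is to sum it over $s$.

Choose a frame with $v_i=(\cosh\eta_i,0,0,\sinh\eta_i)$. The conic is then
\begin{equation}
q=c\,(\sinh\eta_2,\ \sinh\varphi,\ -i\cosh\varphi,\ \cosh\eta_2)\,,
\end{equation}
with $c=w_1/\sinh(\eta_2-\eta_1)$ and complex $\varphi$. Write $X^1\pm iX^2=Be^{\pm i\psi}$ and $L=X^3\cosh\eta_2-X^0\sinh\eta_2=B\sinh\theta$. Then $\rho=B\cosh\theta$ and
\begin{equation}
q\cdot X=-c\,[L+B\sinh(\varphi-i\psi)]\,,
\label{eq:qX}
\end{equation}
which vanishes at $\varphi_+=i\psi-\theta$ and $\varphi_-=i\psi+\theta+i\pi$. Hence
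\begin{equation}
\cK[p](X)=-c\,\Big(\oint_{\varphi_+}-\oint_{\varphi_-}\Big)\frac{\dd\varphi}{2\pi i}\,\frac{p}{q\cdot X}\,,
\label{eq:penrose}
\end{equation}
a contour integral of Penrose type \cite{Penrose}.

Let $p$ be rational and regular at $q_\pm(X)$, and hold the two small circles in \eqref{eq:penrose} fixed. Since $\partial_u(q\cdot X)=1$, the operator $(i\partial_u)^s/s!$ turns the kernel into $(-i)^s/(q\cdot X)^{s+1}$. For a sufficiently small vector $I$ we can sum the geometric series under the integral:
\begin{equation}
\sum_s\frac{(i\partial_u)^s}{s!}\,\cK\big[p\,(q\cdot I)^s\big](X)=\cK[p](X+iI)\,.
\label{eq:shift}
\end{equation}
A factor $e^{\omega q\cdot I}$ in $\cA$ thus shifts $X$ by $iI$. This is the counterpart, for real spins, of the localization used in \cite{BBCGT}. Poles of $p$ elsewhere on the conic play no role.

\section{Spinless waveform}

Without spin, the amplitudes for outgoing gravitons are
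\begin{equation}
\cM_3=-\kappa m^2(\varepsilon\cdot v)^2,\quad
\cM_4=\frac{\kappa^2m^2(v\cdot F_1\cdot F_2\cdot v)^2}{-2k_1\!\cdot\! k_2\,(v\cdot k_1)^2}\,,
\end{equation}
and $\cM_5\simeq-\sum\cM_3\cM_4/q_2^2$. For each helicity of the cut graviton, gluing replaces its field strength by one of the duality components $H_\pm$ of $H=q\wedge v_2$. Let $H_+$ have the same duality as $F$. The symmetric part of $F\cdot H_+$ is a pure trace, whereas $F\cdot H_-$ is symmetric and traceless. Therefore $2\,v_1\cdot F\cdot H_+\cdot v_1=v_2\cdot F\cdot q$, and for any vector $Z$ the contraction $T(Z)=2\,Z\cdot F\cdot H_-\cdot v_1$ is
\begin{align}
T(Z)={}&\gamma\,Z\!\cdot\! F\!\cdot\! q-w_1\,Z\!\cdot\! F\!\cdot\! v_2+(Z\!\cdot\! v_2)\,v_1\!\cdot\! F\!\cdot\! q\nonumber\\
&-(Z\!\cdot\! q)\,v_1\!\cdot\! F\!\cdot\! v_2-(Z\!\cdot\! v_1)\,v_2\!\cdot\! F\!\cdot\! q\,.
\end{align}
The residue is $\cA=g_0+g$, with
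\begin{equation}
g_0=\frac{(v_2\cdot F\cdot q)^2}{n\cdot q}\,,\qquad g=\frac{T(v_1)^2}{n\cdot q}\,.
\label{eq:g}
\end{equation}
The two terms come from the helicity-reversing and helicity-preserving Compton amplitudes, respectively.

Unless $n$ lies in the plane of $v_1$ and $v_2$, a boost along the third axis and a rotation about it bring us to the \emph{adapted frame} $n=(1,1,0,0)$, $\varepsilon=(0,0,i,1)/\sqrt2$. There $w_i=\cosh\eta_i$, $n\cdot q=c\,(\sinh\eta_2-\sinh\varphi)$, and
\begin{equation}
g_0=\frac{2c\cosh^4\frac{\varphi+\eta_2}{2}}{\sinh\eta_2-\sinh\varphi}\,,\quad
g=\frac{2c\cosh^4\frac{\varphi+2\eta_1-\eta_2}{2}}{\sinh\eta_2-\sinh\varphi}\,.
\label{eq:gframe}
\end{equation}
As a check of the normalization, take small rapidities and $\psi=0$. The $1/\sigma$ terms cancel between the two channels of \eqref{eq:hs}, leaving $h=2G^2m_1m_2(\rho^{-1}+b^2\rho^{-3})/r$. This is the quadrupole formula for a weakly deflected Newtonian orbit.

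\section{Kerr waveform to all orders in spin}

Spin multiplies the amplitude for emitting a graviton of momentum $k$ by $e^{\mp a\cdot k}$ \cite{AHH,GOV}. The upper sign applies to the duality of $F$. The helicity-reversing Compton amplitude of body 1 acquires the factor $e^{-\omega a_1\cdot(n-q)}$, and the helicity-preserving one acquires a factor $f$. Thus
\begin{equation}
\cA=g_0\,e^{\omega[a_2\cdot q-a_1\cdot(n-q)]}+g\,f\,e^{-\omega a_2\cdot q}\,.
\label{eq:Akerr}
\end{equation}
The function $f$ depends on $\nu=\omega w_1|a_1|$ and on
\begin{equation}
\alpha=-\frac{a_1\cdot n}{w_1|a_1|},\quad
\beta=-\frac{a_1\cdot q}{w_1|a_1|},\quad
\mu=-\frac{T(a_1)}{|a_1|\,T(v_1)}.
\end{equation}
Here $\alpha\in[-1,1]$ is the cosine of the angle between the spin and the line of sight, in the rest frame of body 1.

Through fourth order in spin, $f=e^{\nu t_0}$ with $t_0=\alpha+\beta-2\mu$ \cite{AHH,GOV,BGKV}. At higher orders this exponential has an unphysical pole at $T(v_1)=0$. We use the completion of \cite{CCJOPS}, without its dissipative and polygamma contact terms. Those authors found agreement with the corresponding part of the Teukolsky solution through seventh order.

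In Appendix~A we show that this amplitude is governed by four nodes,
\begin{equation}
t_1=\alpha-\beta\,,\qquad t_2=\beta-\alpha\,,\qquad t_\pm=\alpha+\beta\pm2\,.
\end{equation}
Let $P=(t-t_+)(t-t_-)$ and $Q=(t-t_1)(t-t_2)$, and let $P_0,Q_0$ be their values at $t_0$. Then
\begin{equation}
f=\oint\!\frac{\dd t}{2\pi i}\,e^{\nu t}\bigg[\frac{PQ-P_0Q_0}{(t-t_0)PQ}+\frac{P_0Q_0\,(t-\alpha-\beta)}{P^2Q}\bigg],
\label{eq:f}
\end{equation}
where the contour is a large circle. The first term is the cubic polynomial that interpolates $e^{\nu t}$ at the nodes, evaluated at $t_0$. The bracket equals $1/(t-t_0)+O(t^{-6})$ at large $t$, so $f=e^{\nu t_0}+O(\nu^5)$, as required.

Taking residues gives
\begin{equation}
f=\sum_{j=1,2,\pm}R_j\,e^{\nu t_j}+\nu\sum_\pm R'_\pm\,e^{\nu t_\pm}\,,
\label{eq:fsum}
\end{equation}
with
\begin{align}
R_1&=\frac{(\alpha-\mu)(1-\mu^2)(1-\beta\mu)}{(\alpha-\beta)(1-\beta^2)^2}\,,\quad R_2=R_1\big|_{\alpha\leftrightarrow\beta}\,,\nonumber\\
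R_\pm&=\Lambda_\pm\bigg[1+\frac{1\pm\mu}{2}\Big(\frac1{1\pm\alpha}+\frac1{1\pm\beta}\Big)\bigg]\,,\label{eq:R}\\
R'_\pm&=\mp(1\pm\mu)\Lambda_\pm\,,\quad
\Lambda_\pm=\frac{(\alpha-\mu)(\beta-\mu)(1\mp\mu)}{2(1\pm\alpha)(1\pm\beta)}\,.\nonumber
\end{align}
Because $v_1\cdot q=w_1$, every exponential in \eqref{eq:Akerr} has the form $e^{\omega q\cdot I_j}$, where
\begin{align}
I_0&=-I_2=a_1+a_2+\alpha|a_1|v_1\,,\nonumber\\
I_1&=a_1-a_2+\alpha|a_1|v_1\,,\label{eq:I}\\
I_\pm&=-a_1-a_2+(\alpha\pm2)|a_1|v_1\,.\nonumber
\end{align}

The coefficients \eqref{eq:R} do not change when the spins are rescaled, and for generic kinematics they are regular at $q_\pm(X)$. For small spins we may therefore apply \eqref{eq:shift} to each term. This gives our main result,
\begin{widetext}
\begin{equation}
h=\frac{G^2m_1m_2}{r\,w_1^3}\bigg\{\cK[g_0](X+iI_0)+\sum_{j=1,2,\pm}\cK[gR_j](X+iI_j)+i\,w_1|a_1|\,\partial_u\sum_\pm\cK[gR'_\pm](X+iI_\pm)\bigg\}+(1\leftrightarrow2)\,.
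\label{eq:main}
\end{equation}
\end{widetext}
All its ingredients are given in \eqref{eq:roots}--\eqref{eq:K}, \eqref{eq:g}, \eqref{eq:R} and \eqref{eq:I}. No integral or infinite sum remains. Each term is a rational function divided by one square root $\rho_j=\rho(X+iI_j)$, the complex distance between a point on one of the worldlines $b_1\pm ia_1+\tau v_1$ and one of the worldlines $b_2\pm ia_2+\tau v_2$. In the range established in the next section, $\mathrm{Re}\,\rho_j>0$ and the poles of the individual terms cancel in the sum. Degenerate configurations, such as $\alpha=\pm1$, are obtained as limits.

Through fourth order in each spin, \eqref{eq:main} is the waveform of \cite{DGN} by construction. An independent all-spin check is provided by the memory. As $u\to+\infty$, the roots move to $\mathrm{Re}\,\varphi=\pm\infty$. There $R_1\to0$, $R_2+R_++R_-\to1$, and the derivative term vanishes. In the adapted frame with $\eta_1>\eta_2$, \eqref{eq:gframe} then gives
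\begin{align}
h&\to\frac Gr\Big[\tanh^2\!\eta_1\,\mathrm{Re}\,\mathfrak p+2i\tanh\eta_1\,\mathrm{Im}\,\mathfrak p\Big]-(\eta_1\to\eta_2)\,,\nonumber\\
\mathfrak p^*&=-\frac{Gm_1m_2}{\sigma}\sum_\pm\frac{(\gamma\pm\sigma)^2}{\mathfrak b\pm i\mathfrak a}\,.
\end{align}
Here $\mathfrak b$ and $\mathfrak a$ are the transverse components $Z^1+iZ^2$ of $Z=b_1-b_2$ and $Z=a_1+a_2$. The quantity $\mathfrak p$ is the all-spin impulse of Vines \cite{Vines}, and the limit is half of the linear memory, as it should be.

Further conservative contact terms are simply added to \eqref{eq:main}. Such a term changes $\cA$ by $\omega^sp(q)\,e^{\mp\omega a_2\cdot q}$, with $p$ a polynomial. By \eqref{eq:shift} it contributes $(i\partial_u)^s\cK[p](X\mp ia_2)$ to the braces. This is exact in $a_2$, as was found in \cite{AHHH}.

\section{Convergence of the spin expansion}

The size of $I_j$ in the rest frame of body 2 is
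\begin{equation}
\ell_j=\sqrt{(v_2\cdot I_j)^2-I_j^2}\,.
\end{equation}
Let $\ell$ be the largest of these five lengths and their five images under $1\leftrightarrow2$. In Appendix~B we prove two statements.

(i) \emph{If $b>\ell$, the series $\sum_sh_s$ converges absolutely for every real $u$, locally uniformly in $u$, and its sum is \eqref{eq:main}.}

(ii) \emph{If $b<\ell$, then for generic orientations the series diverges at generic times in an interval around $u=n\cdot b_1$ or $u=n\cdot b_2$.}

For example, take both spins parallel to the orbital angular momentum. The maximum of $\ell$ over directions is reached at $\alpha=\pm1$, and the series converges in every direction if
\begin{equation}
b^2>(|a_1|+|a_2|)^2+9(\gamma^2-1)\max_i|a_i|^2\,.
\label{eq:aligned}
\end{equation}
For arbitrary orientations, the triangle inequality gives $\ell_j\le|a_2|+(\gamma+3\sigma)|a_1|$. Black holes obey $|a_i|\le Gm_i$, so $b>4\gamma G(m_1+m_2)$ is always sufficient.

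The first term in \eqref{eq:aligned} is the familiar singularity of the impulse \cite{Vines}. The second is specific to radiation and dominates at high energy. It arises because each body is driven at frequencies of order $\sigma/b$ in its own rest frame.

The coefficient $9$ depends on the Compton amplitude we have chosen, but the growth with $\gamma$ does not. Set $a_2=0$, and let $a_\perp$ be the length of the component of $a_1$ transverse to the relative velocity. We allow the most general tree-level contact term. At order $a_1^s$, dimensional analysis makes it a polynomial in the two linearized curvatures and $s-4$ further momenta. In Appendix~C we prove the following.

(iii) \emph{If}
\begin{equation}
|a_1|<b<\tfrac12\,\sigma\,a_\perp\,,
\label{eq:universal}
\end{equation}
\emph{then for every choice of contact terms the supremum of $|h_s|$ over directions, at $u=n\cdot b_1$, is unbounded in $s$.}

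No completion of the Compton amplitude can therefore make the series converge uniformly on the sphere in this range. For a transverse spin at large $\gamma$, the best threshold that any completion can attain lies between $\gamma|a_1|/2$ and $3\gamma|a_1|$.

\section{Conclusion}

We have summed the spin expansion of the leading-order waveform for two Kerr black holes, with arbitrary spin directions and velocities. Two facts made this possible. The Compton amplitude of \cite{CCJOPS} is an interpolation formula with four nodes, and each node acts on the waveform as a complex translation. The same structure gives the exact threshold for convergence. At high energy the expansion parameter is $\gamma|a|/b$, and contact terms cannot reduce it to $|a|/b$.

Beyond fourth order in spin, \eqref{eq:main} and statements (i) and (ii) refer to the conservative amplitude specified above. The full Teukolsky solution requires additional contact terms, some of them dissipative \cite{BGKV,BCPSS,Vanhove}, which we have not summed. Statement (iii) is insensitive to tree-level contact terms.

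Several extensions suggest themselves. It would be interesting to close the gap between the two bounds on the threshold, and to integrate \eqref{eq:main} to obtain the radiated momentum at order $G^3$ exactly in spin. The algebraic form should also help to extend the time-domain multipoles of \cite{DHP} to spinning bodies.

\appendix

\section{Appendix A: The Compton amplitude as an interpolation}

The variables of \cite{CCJOPS} are $x=\nu(\alpha+\beta)$, $y=\nu(\alpha-\beta)$, $z=2\nu$ and $w=2\nu\mu$. To identify $w$, note that $(F\cdot H_-)^{\mu\nu}\propto\chi^\mu\chi^\nu$. Here $\chi$ is the null vector built from the spinor of $F$ and the spinor of $H_-$, so that $\mu=-a_1\cdot\chi/(|a_1|\,v_1\cdot\chi)$. It follows that $T(v_1)^2\mu^m$ is a polynomial in $q$ for $0\le m\le4$. The Gram identity, Eq.~(19) of \cite{CCJOPS}, becomes
\begin{equation}
Q_0=4(\alpha-\mu)(\beta-\mu)=-2(1-\mu^2)\,\frac{n\cdot q}{w_1^2}\,.
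\label{eq:gram}
\end{equation}
With both of its bookkeeping parameters set to zero, Eq.~(20) of \cite{CCJOPS} reads
\begin{align}
f={}&e^x\cosh z-w\,e^x\frac{\sinh z}{z}+(w^2-z^2)\Big[\frac E2+(x-w)\tilde E\Big]\nonumber\\
&+\tfrac12(w^2-z^2)\big[(w-x)^2-y^2\big]\,\partial_x\tilde E\,.
\label{eq:CCJ}
\end{align}

Write $\langle\Phi\rangle=\oint e^{\nu t}\Phi\,\dd t/(2\pi i)$ and $\bar t=t-\alpha-\beta$. The first two terms of \eqref{eq:CCJ} are $\langle(\bar t-2\mu)/P\rangle$. Summing residues shows that the entire functions defined in Eqs.~(21)--(23) of \cite{CCJOPS} are
\begin{gather}
\nu^2E=\Big\langle\frac{2t}{PQ}\Big\rangle,\qquad \nu^3\tilde E=\Big\langle\frac1{PQ}\Big\rangle,\nonumber\\
\nu^4\partial_x\tilde E=\Big\langle\frac{2\bar t}{P^2Q}\Big\rangle.
\end{gather}
Since $w^2-z^2=\nu^2P_0$, $x-w=\nu t_0$ and $(w-x)^2-y^2=\nu^2Q_0$, we find
\begin{equation}
f=\Big\langle\frac{\bar t-2\mu}{P}+\frac{P_0(t+t_0)}{PQ}+\frac{P_0Q_0\,\bar t}{P^2Q}\Big\rangle .
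\end{equation}
The identities $(t-t_0)(\bar t-2\mu)=P-P_0$ and $(t-t_0)(t+t_0)=Q-Q_0$ combine the first two terms, and \eqref{eq:f} follows.

The residues at $t_1$ and $t_2$ are simple and give $R_1$ and $R_2$. At $t_\pm$, the first term of \eqref{eq:f} gives $\Lambda_\pm e^{\nu t_\pm}$. In the second we use $\bar t/P^2=-\frac12\partial_tP^{-1}$ and integrate by parts. It then gives $-(\mu\pm1)\Lambda_\pm(\nu-Q'/Q)\,e^{\nu t_\pm}$, with $Q'/Q$ evaluated at $t_\pm$. This proves \eqref{eq:R}.

\section{Appendix B: Analyticity in the spins}

Rescale $a_i\to\lambda a_i$ and $|a_i|\to\lambda|a_i|$, so that $I_j\to\lambda I_j$. We show that $\sum_sh_s\lambda^s$ is the Taylor series of a function holomorphic for $|\lambda|<b/\ell$ and $u$ near the real axis. Statement (i) then follows, because this function agrees with \eqref{eq:main} at small $\lambda$.

\paragraph{Branch points} For real three-vectors $\vec X$ and $\vec I$, the polynomial $(\vec X+i\lambda\vec I)^2$ has real coefficients in $i\lambda$ and a non-positive discriminant. Both of its zeros therefore satisfy $|\lambda|=|\vec X|/|\vec I|$.

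Apply this in the rest frame of body 2, with $I$ any convex combination of the $I_j$. Multiply the longitudinal components of both vectors by a factor $y\in[0,1]$. We still have $|\vec X|\ge b$ and $|\vec I|\le\ell$. At the point $X+i\lambda I$ it follows that
\begin{equation}
B^2+y^2L^2\neq0\quad\text{for }0\le y\le1,\ \ |\lambda|<b/\ell\,.
\end{equation}
The cases $y=0$ and $y=1$ show that $\psi$, $\theta$ and $1/\rho$ are holomorphic in the disc. The intermediate values show that $\cosh^2\theta=1+L^2/B^2$ is never negative. By continuity from $\lambda=0$,
\begin{equation}
\mathrm{Re}\cosh\theta>0\,.
\label{eq:sheet}
\end{equation}
In particular, $\cK[p](X+i\lambda I)$ is holomorphic in the disc whenever $p$ is a Laurent polynomial in $e^\varphi$.

\paragraph{Separating the graviton poles} Let $e[\dots]$ denote divided differences of $t\mapsto e^{\nu t}$. The Newton form of \eqref{eq:f} is
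\begin{align}
f={}&e^{\nu t_1}+(t_0-t_1)\,e[t_1,t_2]+Q_0\,e[t_1,t_2,t_+]\nonumber\\
&+Q_0(t_0-t_+)\,e[t_1,t_2,t_+,t_-]\nonumber\\
&+\tfrac12P_0Q_0\sum_\pm e[t_1,t_2,t_+,t_-,t_\pm]\,.
\end{align}
By \eqref{eq:gram}, every coefficient containing $Q_0$ becomes a polynomial in $q$ when multiplied by $g$.

If $n$ lies in the plane of the velocities, $n\cdot q$ is a non-zero constant, and the remaining coefficients are polynomials too. Otherwise we use the adapted frame. There $g$ has simple poles at $\varphi_0=i\pi-\eta_2$ and $\varphi_0=\eta_2$, and $g_0$ has only the second. Modulo Laurent polynomials, each pole has the form
\begin{equation}
\Pi=-\frac{c\,\mathcal N}{\cosh\varphi_0}\,\coth\frac{\varphi-\varphi_0}{2}\,.
\end{equation}
From \eqref{eq:gframe}, $\mathcal N=\sigma^4$ and $\mathcal N=w_1^4$ for the two poles $\Pi_1$ and $\Pi_2$ of $g$, and $\mathcal N=w_2^4$ for the pole $\Pi_0$ of $g_0$.

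At the first pole $\chi\propto q$, so $\mu=\beta$ and $t_0=t_1$. At the second $\chi\propto n$, so $\mu=\alpha$ and $t_0=t_2$. Hence $g\,(t_0-t_1)-\Pi_2\,(t_2-t_1)$ is a Laurent polynomial, and
\begin{equation}
gf=\Pi_1e^{\nu t_1}+\Pi_2e^{\nu t_2}+\sum p\;e[\dots]\,,
\label{eq:split}
\end{equation}
where each $p$ is a Laurent polynomial.

By the Hermite--Genocchi formula \cite{deBoor}, a divided difference of order $m$ is $\nu^m$ times the integral of $e^{\nu t}$ over a simplex of convex combinations $t$ of its nodes. By \eqref{eq:shift}, each term of the sum in \eqref{eq:split} thus contributes an integral of $(i\lambda w_1|a_1|\partial_u)^m\cK[p](X+i\lambda I)$ over convex combinations $I$ of the $I_j$. These contributions are holomorphic in the disc, as is that of $g_0-\Pi_0$.

\paragraph{Cancellation of the poles} Put $A=i\psi-\varphi_0$. Evaluating $\Pi$ at $\varphi_\pm$ gives
\begin{equation}
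\frac{\cK[\Pi]}{w_1^3}=\mp\frac{2\mathcal N}{\sigma^2w_1w_2}\,\frac{\cosh A}{\Delta\cosh\theta}\,,
\label{eq:poleterm}
\end{equation}
where $\cosh\varphi_0=\pm w_2$ and
\begin{equation}
\Delta=q(\varphi_0)\cdot(X+i\lambda I_j)=cB\,(\sinh A-\sinh\theta)\,.
\label{eq:Delta}
\end{equation}

Let $z_i=b_i+i\lambda a_i$ and $\bar z_i=b_i-i\lambda a_i$. The poles $\Pi_0,\Pi_1,\Pi_2$ belong to the pairs of worldlines through $(Z_1,Z_2)=(z_1,\bar z_2)$, $(z_1,z_2)$ and $(\bar z_1,z_2)$, respectively. The other channel, which we mark by primes, contains the same three pairs as $\Pi_2',\Pi_1',\Pi_0'$. Matched terms have the same $\mathcal N$ and the same sign in \eqref{eq:poleterm}. They also have the same denominator, because $q(\varphi_0)+q'(\varphi_0')=n$ implies
\begin{equation}
\Delta=\Delta'=u-q'(\varphi_0')\cdot Z_1-q(\varphi_0)\cdot Z_2\,.
\end{equation}
The sum of two matched terms is therefore a constant multiple of
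\begin{equation}
\frac1\Delta\bigg[\frac{\cosh A}{\cosh\theta}+\frac{\cosh A'}{\cosh\theta'}\bigg].
\label{eq:pair}
\end{equation}

At $\Delta=0$, each ratio equals $\pm1$ by \eqref{eq:Delta}. Since $\psi'=\psi+\pi$ and $\mathrm{Im}\,\varphi_0'=\mathrm{Im}\,\varphi_0$, the real parts of $\cosh A$ and $\cosh A'$ have opposite signs. By \eqref{eq:sheet}, the two ratios are then opposite and the bracket vanishes. As $\partial_u\Delta=1$, the quotient \eqref{eq:pair} is holomorphic. This completes the proof of (i).

\paragraph{Sharpness} Exchanging the sign of $\rho$ in \eqref{eq:roots} exchanges $q_+$ and $q_-$. Equation~\eqref{eq:main} therefore has the form $\sum_jr_j(\lambda)/\rho_j(\lambda)$, with ten rational functions $r_j$. Suppose that $\ell_j>b$, relabeling the bodies if necessary. For $u$ near $n\cdot b_1$ we have $|\vec X|<\ell_j$, so both zeros of $\rho_j^2$ lie in $|\lambda|<1$. Generically, three further properties hold.

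First, these zeros are simple, since $\vec X$ is not parallel to $\vec I_j$.

Second, they are not shared with another $\rho_k^2$. Sharing one zero would make the two quadratics proportional. Within a channel this requires $\vec X\cdot(\vec I_j-\vec I_k)=0$. Between channels it requires $|\vec X|/|\vec X'|=\ell_j/\ell_k'$, and the left side varies with $u$ when $n\cdot b_1\neq n\cdot b_2$.

Third, $r_j(0)\ne0$. Indeed, $r_j(0)\propto p(\varphi_+)+p(\varphi_-)$, where $p=g_0$ or $gR_j$ is non-zero and does not depend on $\psi$ or $\theta$. If this sum vanished for all real $\psi$ and $\theta$, it would vanish for all complex $\varphi_\pm$, which forces $p=0$.

If the series converged at $\lambda=1$, its sum would be single-valued in the unit disc. But a small loop around a zero of $\rho_j^2$ reverses the sign of $r_j/\rho_j$ and leaves all other terms unchanged. This contradiction proves (ii).

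\section{Appendix C: Arbitrary contact terms}

The idea is to find a Fourier mode on the sphere that contact terms cannot reach. Set $a_2=0$, $b_1=0$ and $\eta_1=0$, and evaluate at $u=0$. Rotate the adapted $n$ and $\varepsilon$ about the third axis by an angle $\phi$, and put $\zeta=e^{-i\phi}$. In \eqref{eq:gframe} this replaces $e^\varphi$ by $\zeta e^\varphi$. It also gives $|a_1|\alpha=a_*\zeta+a_*^*\zeta^{-1}$, with $|a_*|=a_\perp/2$. Split $h=h^{\rm I}+h^{\rm II}$, where $h^{\rm I}$ is the channel containing the Compton amplitude of body 1.

We first take $\zeta\to\infty$ at fixed $q$. Then $\beta$ and $\mu$ stay bounded, and
\begin{equation}
g_0+g=-\tfrac c2(2\gamma^2-1)\,\zeta e^{\varphi}+O(1)\,.
\end{equation}
The order-$s$ part of \eqref{eq:CCJ} is a homogeneous polynomial in $x,y,z,w$, and $f=e^x$ when $z=w=0$. The leading term of $\cA_s$ is therefore $(g_0+g)(a_*\zeta)^s/s!$, of degree $s+1$ in $\zeta$. Since $F$ and $n$ have degree one, a contact term has degree at most $2+(s-4)=s-2$. The limit
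\begin{equation}
C_s=\lim_{\zeta\to\infty}\zeta^{-s-1}h^{\rm I}_s
\end{equation}
is thus independent of the contact terms. Using $\cK[e^\varphi]=-2e^{i\psi}L/(b\rho)$ with $|L|=\sigma|u|$, Eq.~\eqref{eq:hs} gives
\begin{equation}
\sum_sC_s\lambda^s\ \propto\ \frac{\lambda}{\sqrt{b^2-\sigma^2a_*^2\lambda^2}}\,,
\end{equation}
with a non-zero constant of proportionality. The radius of convergence is $2b/(\sigma a_\perp)$, which is less than one by \eqref{eq:universal}. So the $C_s$ are unbounded.

It remains to relate $C_s$ to real directions. Let $D(\lambda,\zeta)$ be the product of the three denominators \eqref{eq:Delta}. It is cubic in $\lambda$, and its coefficients are Laurent polynomials in $\zeta$ of degree at most three. The coefficient $d$ of $\lambda^0\zeta^3$ is non-zero because $b\neq0$.

By \eqref{eq:split} and \eqref{eq:poleterm}, each Taylor coefficient of $Dh^{\rm I}$ in $\lambda$ is a Laurent polynomial in $\zeta$. Here we use that $B$ and $\rho$ do not depend on $\zeta$ at $\lambda=0$, and that contact terms add only Laurent polynomials. At order $\lambda^s$ the highest term is $d\,C_s\zeta^{s+4}$. This is a Fourier coefficient in $\phi$, so
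\begin{equation}
|d\,C_s|\le\max_{|\zeta|=1}\big|(Dh^{\rm I})_s\big|\,.
\label{eq:fourier}
\end{equation}

In the other channel the shift vectors are $\pm a_1$, and there are no contact terms because $a_2=0$. By Appendix~B, $Dh^{\rm II}$ is holomorphic for $|\lambda|<b/|a_1|$ and continuous in real $\phi$. Since $b>|a_1|$, its Taylor coefficients are uniformly bounded.

If the $h_s$ were uniformly bounded on the circle, the same would hold for the coefficients of $Dh$, and hence for those of $Dh^{\rm I}$. Equation~\eqref{eq:fourier} would then bound the $C_s$. This contradiction proves (iii).

\end{document}
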